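\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\om{\omega}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{ques}[lem]{Question}
\newtheorem{exas}[lem]{Examples}

\begin{document}

\title[Attenuation of singularities]
{Attenuation of singularities on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coman, Guedj and Zeriahi proved that on a compact K\"ahler manifold the Monge-Amp\`ere operator is well defined at $\chi\circ\f$, for every $\om$-plurisubharmonic function $\f$ and every convex weight $\chi$ with $\chi'(-\infty)=0$. We remove the K\"ahler hypothesis, with necessary and sufficient conditions.

Their theorem holds on a compact Hermitian manifold if and only if the manifold has the bounded mass property. For a given weight, it holds on all compact Hermitian manifolds of dimension $n\geq3$ if and only if $\int_{-\infty}^{-1}|\chi(t)|^{n-1}t^{-2}\,dt<\infty$. We also find the exact condition for $\chi\circ\f$ always to have finite $p$-energy.
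\end{abstract}

\maketitle

\section*{Introduction}

The Monge-Amp\`ere operator of Bedford and Taylor \cite{BT82} does not extend to all plurisubharmonic (psh) functions. One can bring any negative psh function into its domain by composing with a convex increasing function $\chi$ that decreases slowly enough at $-\infty$. On open subsets of $\C^n$ the admissible $\chi$ were determined by B\l ocki \cite{Bl09}. For $\chi(t)=-(-t)^\alpha$ his condition reads $\alpha<1/n$. Coman, Guedj and Zeriahi \cite{CGZ} discovered that on a compact K\"ahler manifold every $\alpha<1$ is admissible. Their proof integrates by parts against powers of the K\"ahler form. We determine here what is true when this form is not closed.

Throughout, $X$ is a compact connected complex manifold of dimension $n\geq2$ and $\om$ is a Hermitian form on $X$. We write $dd^c=i\partial\bar\partial$ and $\om_u=\om+dd^cu$, and $PSH(X,\om)$ is the set of quasi-psh functions $u$ with $\om_u\geq0$. As in \cite{CGZ}, $u\in DMA(X,\om)$ means that the measures $\om_{u_j}^n$ converge weakly to one and the same Radon measure for all sequences of bounded $\om$-psh functions $u_j\searrow u$. A {\it weight} is a convex increasing function $\chi:(-\infty,0]\to(-\infty,0]$, smooth on $(-\infty,0)$, with $\chi'(-1)\leq1$ and $\chi'(-\infty)=0$. If $\f\in PSH(X,\om)$ and $\f\leq-1$, then $\chi\circ\f\in PSH(X,\om)$.

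The total mass of $\om_v^n$ now depends on $v$, so the finite energy classes are defined using all bounded majorants.

\vskip.2cm
\noindent{\bf Definition.} {\it For $u\in PSH(X,\om)$ with $u\leq0$, let $\B(u)$ be the set of bounded $\om$-psh functions $v$ with $u\leq v\leq0$. For $t,p\geq0$ set
$$
\tau_u(t)=\sup_{v\in\B(u)}\int_{\{v<-t\}}\om_v^n,\qquad
E_p(u)=\sup_{v\in\B(u)}\int_X(1+|v|)^p\,\om_v^n.
$$
We write $u\in\E(X,\om)$ if $\tau_u(t)\to0$ as $t\to+\infty$.}
\vskip.2cm

When $\om$ is K\"ahler, the fundamental inequality of \cite{GZ} shows that $\E(X,\om)$ is the class of Guedj and Zeriahi, and that $E_p(u)<\infty$ means $u\in\E^p(X,\om)$ for $p>0$. The theorem of \cite{CGZ} states that in this case $\chi\circ\f\in\E(X,\om)$ for all $\chi$ and $\f$. Since $E_0=\int_X\om^n$ on a K\"ahler manifold, it is contained in our first result.

\vskip.2cm
\noindent{\bf Theorem A.} {\it Let $\chi$ be a weight, and let $\f,u\in PSH(X,\om)$ satisfy $\f\leq-1$ and $\chi\circ\f\leq u\leq0$. Then
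$$
u\in DMA(X,\om)\iff E_0(u)<\infty\iff u\in\E(X,\om),
$$
and in this case $\om_u^n$ does not charge pluripolar sets.

Moreover, $\chi\circ\f\in DMA(X,\om)$ for all weights $\chi$ and all $\om$-psh $\f\leq-1$ if and only if $X$ has the bounded mass property, that is,
$$
\sup\left\{\int_X\om_v^n\,:\,v\in PSH(X,\om)\cap L^\infty(X)\right\}<\infty.
$$}

The bounded mass property was studied by Guedj and Lu \cite{GL}. It holds on all surfaces, on Fujiki manifolds and on pluriclosed threefolds (see \cite{GL}, \cite{Li}), and Xia and Zhang \cite{XZ} recently showed that it can fail. Our second result identifies the weights which work with no hypothesis on $X$. Set
$$
I_\kappa(\chi)=\int_{-\infty}^{-1}|\chi(t)|^\kappa\,\frac{dt}{t^2}.
$$

\noindent{\bf Theorem B.} {\it Let $n\geq3$.

(1) Let $p\geq0$ and let $\chi$ be a weight with $I_{n-1+p}(\chi)<\infty$. Then on every compact Hermitian manifold $(X,\om)$ of dimension $n$, and for every $\om$-psh $\f\leq-1$,
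$$
\chi\circ\f\in\E(X,\om)\subset DMA(X,\om)\quad\text{and}\quad E_p(\chi\circ\f)<\infty.
$$

(2) There is a compact complex manifold $X_n$ of dimension $n$ with the following property. For every Hermitian form $\om$ on $X_n$, every $p\geq0$ and every weight $\chi$ with $I_{n-1+p}(\chi)=\infty$, there is an $\om$-psh function $\f\leq-1$ with $E_p(\chi\circ\f)=\infty$. If $p=0$, then $\chi\circ\f\notin DMA(X_n,\om)$.}
\vskip.2cm

Thus $-(-\f)^\alpha$ always lies in the domain of the operator if and only if $\alpha<1/(n-1)$. Compactness alone improves the local exponent by exactly one dimension, and the critical exponent is not admissible.

The closest earlier work on unbounded potentials in the Hermitian setting assumes some control of the total mass. Salouf \cite{Sal} defines a full mass class, and proves the continuity of the operator on it, under the curvature condition of Guan and Li. X.~Li \cite{Li} develops full mass classes assuming both the bounded mass property and a positive lower bound for the masses. Theorem A uses no lower bound, and Theorem B uses neither bound.

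Section \ref{S:general} contains general properties of $\E(X,\om)$. Theorems A and B(1) are proved in Section \ref{S:atten}, and Theorem B(2) in Section \ref{S:sharp}. The manifold $X_n$ comes from the toric construction of Tsuchihashi \cite{Ts} and Sankaran \cite{San} (see also \cite{BO}), for a suitable group of units. Our potentials on it are Poincar\'e series. Their local model is inspired by Kiselman's example \cite{Ki} of a psh function with infinite Monge-Amp\`ere mass near a hypersurface.

\section{General properties}\label{S:general}

\subsection{Bounded potentials}

For bounded $\om$-psh functions, the currents $\om_v^k$ and their mixed versions are well defined and positive. They inherit the following properties from the local theory (see \cite{BT82}, \cite{BT87}, \cite{DK}).

They do not charge pluripolar sets. If $v_j\searrow v$, with $v$ bounded, then $f\om_{v_j}^k\to f\om_v^k$ for every bounded $\om$-psh $f$. If $v=w$ on a plurifine open set, then $\om_v^k=\om_w^k$ there. We use this last fact freely, for finite intersections of sets $\{f<g\}$ with $f,g$ quasi-psh. By multilinearity,
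\begin{equation}\label{e:mono}
\om_{\lambda v+(1-\lambda)w}^n\geq\lambda^n\om_v^n\quad(0\leq\lambda\leq1),\qquad
\om_{v/2}^n\geq2^{-n}\om_v^k\wedge\om^{n-k}.
\end{equation}

Fix $\f\in PSH(X,\om)$ with $\f\leq-1$. The Chern-Levine-Nirenberg inequalities \cite[Ch.~III, \S3]{De}, applied in finitely many charts, give a constant $C$ such that, for $s\geq1$ and every $\om$-psh $v$ of oscillation at most $s$,
\begin{equation}\label{e:CLN}
\int_X|\f|\,\om_v^k\wedge\om^{n-k}\leq Cs^k\qquad(0\leq k\leq n).
\end{equation}
In their version with one $L^1$ norm they also give
\begin{equation}\label{e:CLN2}
\int_X\om_{\max(\f,-s)}^k\wedge\om^{n-k}\leq Cs^{k-1}\qquad(1\leq k\leq n).
\end{equation}
Applying (\ref{e:CLN}) to $\max(v,-t-1)$, we see that for fixed $t$
\begin{equation}\label{e:shallow}
\sup\left\{\om_v^n(\{v\geq-t\})\,:\,v\in PSH(X,\om)\cap L^\infty(X),\ v\leq0\right\}<\infty.
\end{equation}

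\subsection{The class $\E(X,\om)$}

\begin{lem}\label{L:shift}
The conditions $u\in\E(X,\om)$ and $E_p(u)<\infty$ are unchanged when $u$ is replaced by $u-c$, with $c>0$.
\end{lem}

\begin{proof}
Clearly $\B(u)\subset\B(u-c)$. If $v\in\B(u-c)$, then $v'=\max(v/2,u)\in\B(u)$. On $\{v<-2c\}$ we have $v/2>v+c\geq u$, hence $v'=v/2$ and $\om_v^n\leq2^n\om_{v'}^n$. The remaining set is controlled by (\ref{e:shallow}).
\end{proof}

The next statement is the Hermitian form of the inclusion $\E(X,\om)\subset\widehat{DMA}_{\leq n}(X,\om)$ of \cite{CGZ}, and is proved by the same truncation argument (see also \cite{Li}).

\begin{pro}\label{P:conv}
Let $u\in\E(X,\om)$ and $1\leq k\leq n$. There is a positive current $\om_u^k$, not charging pluripolar sets, such that $f\om_{u_j}^k\to f\om_u^k$ for all bounded $\om$-psh functions $u_j\searrow u$ and all bounded $\om$-psh $f$. In particular $u\in DMA(X,\om)$.
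\end{pro}

\begin{proof}
We may assume $u\leq-1$, so that $u_j\in\B(u)$ for large $j$. Write $v^t=\max(v,-t)$. For $v\in\B(u)$ the currents $\om_v^k$ and $\om_{v^t}^k$ agree on $\{v>-t\}$. Since $v/2$ and $v^t/2$ belong to $\B(u)$, (\ref{e:mono}) bounds the mass of their difference by $C\tau_u((t-1)/2)$, which tends to $0$.

Taking $v=u^s$ with $s>t$, we find that $\om_{u^t}^k$ converges in the mass norm as $t\to\infty$. Call the limit $\om_u^k$. It does not charge pluripolar sets. Taking $v=u_j$, and using $f\om_{u_j^t}^k\to f\om_{u^t}^k$ for fixed $t$, we obtain the convergence.
\end{proof}

\begin{pro}\label{P:mass}
If $u\in DMA(X,\om)$ and $u\leq0$, then $E_0(u)<\infty$.
\end{pro}

\begin{proof}
Suppose $E_0(u)=\infty$. By (\ref{e:shallow}), $\tau_u(t)=\infty$ for every $t$. Starting with $t_1=1$, choose $v_j\in\B(u)$ with $\om_{v_j}^n(\{v_j<-2t_j\})\geq j$, and set $t_{j+1}=t_j+1+\|v_j\|_\infty$. The bounded $\om$-psh functions
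$$
u_j=\max(u,\,v_j/2-t_j)
$$
decrease to $u$. On $\{v_j<-2t_j\}$ we have $v_j/2-t_j>v_j\geq u$. Hence $\int_X\om_{u_j}^n\geq2^{-n}j$, and $\om_{u_j}^n$ cannot converge to a Radon measure.
\end{proof}

\section{Attenuation of singularities}\label{S:atten}

\subsection{Proof of Theorem A}

In view of Propositions \ref{P:conv} and \ref{P:mass}, the first assertion will follow if we show that $u\notin\E(X,\om)$ implies $E_0(u)=\infty$. The idea is to use small multiples of $\f$ to stack arbitrarily many escaping masses in one potential.

Suppose that $\tau_u(t)>c>0$ for all $t$. We construct inductively numbers $C_i\geq0$ and $\beta_i\in(0,1/2]$, and functions $v_i\in\B(u)$, starting with $C_1=0$. Let $C_i$ and $\beta_1,\dots,\beta_{i-1}$ be given. Since $\chi(s)/s\to0$ as $s\to-\infty$, there is $t_i>2(1+C_i)$ such that
\begin{equation}\label{e:ti}
\chi(s)<-t_i\ \Longrightarrow\ \chi(s)/2-1-C_i>\beta_js\quad\text{for all }j<i.
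\end{equation}
Choose $v_i\in\B(u)$ with $\om_{v_i}^n(\{v_i<-t_i\})>c$. This measure does not charge $\{\f=-\infty\}$, so for $\beta_i$ small enough the plurifine open set
$$
A_i=\{v_i<-t_i\}\cap\{\beta_i\f>-1\}
$$
satisfies $\om_{v_i}^n(A_i)>c$. Finally set
$$
w_i=v_i/2+\beta_i\f-C_i\in PSH(X,\om),\qquad C_{i+1}=C_i+1+\|v_i\|_\infty.
$$

On $A_i$ we have $w_i>v_i/2-1-C_i$, and this has three consequences there. First, $w_i>v_i\geq u$, because $t_i>2(1+C_i)$. Second, $w_i>\beta_j\f\geq w_j$ for $j<i$, by (\ref{e:ti}) and $\chi\circ\f\leq v_i<-t_i$. Third, $w_i>-C_{i+1}\geq w_j$ for $j>i$. Therefore the sets $A_i$ are disjoint, and
$$
w=\max(u,w_1,\dots,w_N,-C_{N+1})\in\B(u)
$$
coincides on $A_i$, $i\leq N$, with $\frac12v_i+\frac12\max(2\beta_i\f,-2)-C_i$. By (\ref{e:mono}), $\int_X\om_w^n\geq2^{-n}cN$. As $N$ is arbitrary, $E_0(u)=\infty$.

We turn to the second assertion. If $X$ has the bounded mass property, $E_0$ is always finite and the first assertion applies. Otherwise there are bounded $\om$-psh functions $v_k$ with $\sup_Xv_k=-1$ and $\int_X\om_{v_k}^n\geq k4^{kn}$. They are bounded in $L^1(X)$, so $\f=\sum_{k\geq1}2^{-k}v_k$ is $\om$-psh, and $\f\leq-1$. Choose a weight with $\chi(0)=0$ and $\chi'\geq2^{-k}$ on $[-\|v_k\|_\infty,0)$ for every $k$. Then
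$$
\chi\circ\f\leq\chi(2^{-k}v_k)\leq4^{-k}v_k,
$$
so $E_0(\chi\circ\f)\geq k$ for every $k$, by (\ref{e:mono}). Hence $\chi\circ\f\notin DMA(X,\om)$.\qed

\subsection{An energy estimate}

For a bounded $\om$-psh function $w$ we collect the terms of lower degree in the measure
$$
\nu_w=\sum_{k=0}^{n-1}\om_w^k\wedge\om^{n-k}.
$$
Stokes' theorem gives $\int_X(\om_w-\om)^n=0$. Expanding this identity, we get
\begin{equation}\label{e:stokes1}
\om_w^n(X)\leq2^n\nu_w(X).
\end{equation}
Subtracting the identities for $w$ and $w'$, we get
\begin{equation}\label{e:stokes2}
\om_w^n(A)\leq\om_{w'}^n(A)+2^n\big(\nu_w(A)+\nu_{w'}(A)\big)
\end{equation}
whenever $A$ is a Borel set whose complement is plurifine open and $w=w'$ on $X\setminus A$.

\begin{pro}\label{P:tail}
Let $\chi$ be a weight with $\chi(-\infty)=-\infty$, and define $M(t)$ for large $t$ by $\chi(-M(t))=-t$. If $\f\leq-1$ is $\om$-psh, there is a constant $C$ such that for all large $t$
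$$
\tau_{\chi\circ\f}(t)\leq C\,S(t),\qquad S(t):=\sum_{j\geq0}\frac{(2^jt)^{n-1}}{M(2^jt)}.
$$
\end{pro}

\begin{proof}
Take $t\geq1$ so large that $M:=M(t)\geq3t$, and let $v\in\B(\chi\circ\f)$. Then $\{v\leq-t\}\subset\{\f\leq-M\}$. By (\ref{e:CLN}), if $w$ has oscillation at most $s\geq1$, then
\begin{equation}\label{e:cap}
\nu_w(\{\f\leq-m\})\leq Cs^{n-1}/m\qquad(m>0).
\end{equation}
On the set $\{-2^{j+1}t<v\leq-2^jt\}$ we may replace $v$ by $\max(v,-2^{j+1}t)$ and apply (\ref{e:cap}) with $m=M(2^jt)$. Summing over $j$ gives $\nu_v(\{v\leq-t\})\leq CS(t)$. With $v^t=\max(v,-t)$, it follows from (\ref{e:stokes2}) and (\ref{e:cap}) that
$$
\om_v^n(\{v\leq-t\})\leq\om_{v^t}^n(\{v\leq-t\})+CS(t).
$$

To bound the first term on the right, put
$$
\lambda=3t/M\leq1,\quad\f^M=\max(\f,-M),\quad g=t+\lambda\f^M,\quad w=\max(g,v^t),
$$
and $A=\{\f\leq-M/3\}$. The functions $g$ and $w$ are $\om$-psh, with oscillation at most $3t$. On $\{v\leq-t\}\subset A$ we have $g=-2t<v^t$. Outside $A$ we have $g>0\geq v^t$, so $w=g$. Hence, by (\ref{e:stokes2}) and (\ref{e:cap}),
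$$
\om_{v^t}^n(\{v\leq-t\})\leq\om_w^n(A)\leq\om_g^n(A)+Ct^{n-1}/M.
$$
Now $\om_g=(1-\lambda)\om+\lambda\om_{\f^M}$. We expand $\om_g^n$ and use (\ref{e:CLN}) for the terms of degree $k<n$ in $\om_{\f^M}$. For the term of degree $n$, (\ref{e:stokes1}) and (\ref{e:CLN2}) give $\om_{\f^M}^n(X)\leq CM^{n-2}$. Thus
$$
\om_g^n(A)\leq C\sum_{k<n}\lambda^kM^{k-1}+C\lambda^nM^{n-2}\leq C'\,t^{n-1}/M\leq C'S(t).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
If $\chi$ is bounded, the result follows from (\ref{e:CLN}). Otherwise let $\kappa=n-1+p$ and take $j_0$ large. Since $1/M=\int_M^\infty s^{-2}ds$,
$$
\sum_{j\geq j_0}\frac{2^{j\kappa}}{M(2^j)}\leq\int_1^\infty\Big(\sum_{2^j\leq|\chi(-s)|}2^{j\kappa}\Big)\frac{ds}{s^2}\leq C\,I_\kappa(\chi)<\infty.
$$
Therefore $S(2^j)\to0$. By Proposition \ref{P:tail} and Theorem A, $\chi\circ\f\in\E(X,\om)$ and $E_0(\chi\circ\f)<\infty$. If $p>0$, we use (\ref{e:shallow}) and exchange the order of summation:
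$$
E_p(\chi\circ\f)\leq C+C\sum_{j\geq j_0}2^{jp}S(2^j)\leq C+C'\sum_{j\geq j_0}\frac{2^{j\kappa}}{M(2^j)}<\infty.\qedhere
$$
\end{proof}

\section{Necessity of the integral condition}\label{S:sharp}

In this section $n\geq3$ and $b=n-2$.

\subsection{The manifold}\label{SS:mfd}

We give the construction of \cite{Ts}, \cite{San} in the form that we need. Take a totally real number field of degree $n$. Its real embeddings identify its ring of integers with a lattice $L\subset\R^n$. A totally positive unit $\e$ acts by $\e y=(\e_1y_1,\dots,\e_ny_n)$ and preserves $L$. By Dirichlet's theorem the vectors $(\log\e_i)_i$ form a lattice in $\{t_1+\dots+t_n=0\}$.

The hyperplanes of this space which are spanned by lattice vectors are dense among all hyperplanes. So one of them has an equation
$$
t_{n-1}=a_1t_1+\dots+a_bt_b,\qquad a_i>0,\quad a:=a_1+\dots+a_b<1.
$$
Let $U\simeq\Z^b$ be the group of totally positive units whose logarithms lie in it. The vectors $(\log\e_1,\dots,\log\e_b)$, $\e\in U$, form a lattice in $\R^b$.

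On $\Omega=\{y\in\R^n:y_1,\dots,y_b>0\}$ the functions
$$
\eta_1=y_{n-1}\prod_{i\leq b}y_i^{-a_i},\qquad\eta_2=y_n\prod_{i\leq b}y_i^{1+a_i}
$$
are $U$-invariant. The function
$$
r=|\eta_1|^{1/(1-a)}+|\eta_2|^{1/(n-1+a)}
$$
is continuous, $U$-invariant and homogeneous of degree one. In the coordinates $(\log y_1,\dots,\log y_b,\eta_1,\eta_2)$, the group $U$ acts on $\Omega\simeq\R^b\times\R^2$ by a lattice of translations of the first factor. Hence it acts freely and properly on $\Omega$, and each $\{r\leq R\}/U$ is compact. Setting $\Omega^*=\{r>0\}$, we see also that $U$ acts freely, properly and cocompactly on $\Omega^*/\R_+\simeq\{r=1\}$.

There is a $U$-invariant fan $\Sigma$, regular with respect to $L$, with support $\Omega^*\cup\{0\}$ and finitely many cones modulo $U$. Indeed, fix an invariant distance on $\Omega^*/\R_+$, and $d>0$ such that sets of diameter at most $3d$ are disjoint from their translates. Cover $\Omega^*$ by the translates of finitely many rational simplicial cones of diameter at most $d$, and add these one orbit at a time. To add a cone $P$, triangulate the union of $P$ and the finitely many existing cones that meet $P\setminus\{0\}$, refining all of them. Translate this triangulation by $U$, and extend it to the other existing cones by coning from barycenters. At the end, the usual stellar subdivisions, performed on whole orbits, make the fan regular.

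Let $\T=\C^n/2\pi L\simeq(\C^*)^n$ and $y={\rm Im}\,z$. Let $\T_\Sigma\supset\T$ be the toric manifold of $\Sigma$, and set
$$
\widetilde Y=\{z\in\T:y\in\Omega\},\qquad\widetilde X=\widetilde Y\cup(\T_\Sigma\setminus\T).
$$

\begin{lem}\label{L:mfd}
The quotient $X_n=\widetilde X/U$ is a compact complex manifold, and $Y=\widetilde Y/U$ is the complement of a divisor $D$. For every Hermitian form $\om$ on $X_n$ there are $\gamma>0$ and $\rho\in PSH(X_n,\om/2)$, smooth on $Y$, with $\rho\leq-\gamma r$ on $Y$.
\end{lem}

\begin{proof}
In the chart of a maximal cone with generators $e_1,\dots,e_n$ we have $y=-\sum_j\log|w_j|\,e_j$. Consider a point of this chart at which exactly $w_1,\dots,w_k$ vanish, $k\geq1$. On a small neighborhood,
$$
y=-\sum_{j\leq k}\log|w_j|\,e_j+O(1).
$$
So the direction of $y$ stays in a compact subset of $\Omega^*/\R_+$, and $r$ is comparable to $-\log|w_1\cdots w_k|$. It follows that $\widetilde X$ is open in $\T_\Sigma$, and that $r$ extends to a continuous invariant map $\widetilde X\to[0,+\infty]$.

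The action of $U$ on $\widetilde X$ is proper. For two points of $\widetilde Y$ this follows from properness on $\Omega$. For two boundary points it follows from properness on $\Omega^*/\R_+$ and the density of $\widetilde Y$. Points of different types are separated by $r$. The action is free since $U$ has no torsion.

The set $\{r\leq1\}/U$ is compact. Every point of $\widetilde Y$ with $r\geq1$ is equivalent to a point of the compact set $\{\max_j|w_j|\leq1,\ r\geq1\}$ in one of finitely many charts. Since $Y$ is dense, $X_n$ is compact.

Finally, let $s_D$ be a section of $\mathcal O(D)$ defining $D$, and choose a smooth metric with $|s_D|<1$. Then $\rho=c\log|s_D|$ has the required properties for small $c>0$.
\end{proof}

\subsection{Poincar\'e series}

Fix $\om$, $\rho$ and $\gamma$ as above, and let
$$
\ell(y)=y_{n-1}-y_1-\dots-y_b.
$$
The inequalities imposed on the $a_i$ serve to make the translates of $\max(\ell,0)$ summable.

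\begin{lem}\label{L:sum}
There is $C_0>0$ such that $\sum_{\e\in U}\max(\ell(\e y),0)\leq C_0\,r(y)$ on $\Omega$. For every $R$ the set $\{\ell\geq1/2,\ r\leq R\}$ is compact in $\Omega$.
\end{lem}

\begin{proof}
Suppose $\ell(y)>0$. Then $y_i<y_{n-1}$ for $i\leq b$, and $y_{n-1}\leq r^{1-a}\prod_iy_i^{a_i}$. This gives first $y_{n-1}\leq r$, and then $y_{n-1}\leq r\,(y_i/r)^{a_i}$ for each $i\leq b$. With $a_*=\min_ia_i$ we obtain
$$
\ell(y)\leq r\,\exp\Big(-a_*\max_{i\leq b}|\log(y_i/r)|\Big).
$$
Since $U$ fixes $r$ and translates $(\log y_i)_{i\leq b}$ by a lattice, the first claim follows. On $\{\ell\geq1/2,\ r\leq R\}$ the same inequality shows that $r\geq1/2$ and that $\log y_1,\dots,\log y_b$ are bounded. This proves the second claim.
\end{proof}

For $K$ large, choose $m$ in the dual lattice of $L$ within bounded distance of $K(-1,\dots,-1,1,0)$. Then $m\cdot y/K\to\ell(y)$ locally uniformly as $K\to\infty$. The function
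$$
\psi=\frac1K\log|\zeta|,\qquad\zeta=1-e^{-6K-i\,m\cdot z},
$$
is psh on $\T$. For a function $g$ on $\widetilde Y$ we write $g^-=\min(g,0)$ and
$$
G_g(z)=\sum_{\e\in U,\ \ell(\e y)\geq1}g^-(\e z)\leq0.
$$
By Lemma \ref{L:sum} this sum has at most $C_0r(y)$ terms. Fix $\delta\in(0,1]$ with $2\delta C_0\leq\gamma/2$.

\begin{lem}\label{L:series}
Let $M>0$ and $R=4M/\gamma$. If $K$ is large enough, depending on $M$, then the following holds for every locally bounded psh function $g$ on $\widetilde Y$ with $\psi\leq g\leq\max(\psi,0)$ and every $0<\lambda\leq\delta$.

There is a psh function $\Theta_g$ on $\{r<R\}\subset Y$ such that
\begin{equation}\label{e:theta}
\lambda G_g+\rho\leq\lambda\Theta_g+\rho\leq\lambda G_g-\gamma r/2,
\end{equation}
and $\Theta_g-g$ is psh on $\{\ell>3,\ r<R\}\subset\widetilde Y$. The function $\max(\lambda\Theta_g+\rho,-M)$, extended by $-M$, is $(\om/2)$-psh on $X_n$ with values in $[-M,0]$.
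\end{lem}

\begin{proof}
Take $K\geq2$ so large that $|m\cdot y/K-\ell|\leq1$ on the compact set $\{\ell\geq1/2,\ r\leq R\}$. On this set
$$
\psi\leq\max(\ell-5,0)+K^{-1}\log2\leq\ell.
$$
On its part where $\ell\leq4$ we have $|\zeta-1|\leq e^{-K}$, hence $|g|\leq|\psi|\leq1/2$. It follows that
$$
f=\begin{cases}0&\text{if }\ell<1,\\ \max(g+\ell-2,0)&\text{if }1\leq\ell\leq3,\\ g+\ell-2&\text{if }\ell>3\end{cases}
$$
is psh on $\{r<R\}\subset\widetilde Y$, since the formulas agree near $\ell=1$ and near $\ell=3$. The same bounds give $g^-\leq f\leq g^-+2\ell$ on $\{\ell\geq1\}$.

The support of $f$ is relatively compact in $\widetilde Y$. So $\Theta_g=\sum_{\e\in U}f\circ\e$ is a locally finite sum, and it is psh and $U$-invariant. Isolating the term $\e=1$ shows that $\Theta_g-g$ is psh where $\ell>3$. By Lemma \ref{L:sum}, $G_g\leq\Theta_g\leq G_g+2C_0r$, which gives (\ref{e:theta}). In particular $\lambda\Theta_g+\rho\leq-M$ on $\{R/2\leq r<R\}$, and the last assertion follows.
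\end{proof}

\subsection{Proof of Theorem B(2)}

Let $\kappa=n-1+p\geq2$ and assume $I_\kappa(\chi)=\infty$. Choose a smooth convex increasing function $h:\R\to\R$ such that $h(s)=s$ for $s\geq-1$ and $h-\chi$ is constant near $-\infty$. Then $h-\chi$ is bounded on $(-\infty,0]$. Put
$$
h^\sharp(s)=sh'(s)-h(s),\qquad J(T)=\int_{-T}^0h''(s)\,h^\sharp(s)^{\kappa-1}\,ds.
$$
Note that $h^\sharp=0$ on $[-1,+\infty)$, and $0\leq h^\sharp\leq|h|$ everywhere.

\begin{lem}\label{L:J}
$J(T)\to+\infty$ as $T\to+\infty$.
\end{lem}

\begin{proof}
Let $H(x)=h^\sharp(-x)$, so that $H'(x)=xh''(-x)\geq0$ for $x\geq1$ and $H(1)=0$. Let $\|\cdot\|$ be the norm of $L^\kappa([1,\infty),x^{-2}dx)$. By Tonelli's theorem,
$$
J(\infty)=\int_1^\infty H^{\kappa-1}H'\,\frac{dx}x=\frac1\kappa\,\|H\|^\kappa.
$$
Since $(h(s)/s)'=h^\sharp(s)/s^2$ and $h(s)/s\to0$ at $-\infty$, we have
$$
|h(-x)|=\int_1^\infty H(\theta x)\,\theta^{-2}\,d\theta.
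$$
As $\|H(\theta\,\cdot)\|\leq\theta^{1/\kappa}\|H\|$, Minkowski's inequality gives $\|h(-\,\cdot)\|\leq\frac{\kappa}{\kappa-1}\|H\|$. The left side is infinite because $I_\kappa(\chi)=\infty$.
\end{proof}

\begin{pro}\label{P:block}
There are a point $x_0\in X_n$ and constants $c,C_1>0$ with the following property. For every $T\geq1$ there are an $\om$-psh function $\f\leq-1$ with $\f(x_0)\geq-C_1$, and a function $v\in\B(\chi\circ\f-C_1)$, such that
$$
\int_{X_n}(1+|v|)^p\,\om_v^n\geq c\,J(T).
$$
\end{pro}

\begin{proof}
Constants $c,C$ below are independent of $T$, $M$ and $K$.

\vskip.1cm
{\it Step 1: the local model.} On $\Omega$ let
$$
q=\Big(1+\sum_{i\leq b}y_i^{-1}\Big)^{-1}\in(0,1).
$$
By the Cauchy-Schwarz inequality, the Hessian of $q$ in $(y_1,\dots,y_b)$ is negative definite. The function $\Phi(s,q)=q\,h(s/q)$ is convex on $\R\times(0,\infty)$. It increases in $s$, and it decreases in $q$ since $\partial_q\Phi=-h^\sharp(s/q)$. For $q\leq1$ we have
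$$
s\leq h(s)\leq\Phi(s,q)\leq\max(s,0).
$$
Hence $\psi_T=\max(\psi,-T)$ and $g=\Phi(\psi_T,q)$ are locally bounded psh functions on $\widetilde Y$ lying between $\psi$ and $\max(\psi,0)$. Moreover $g^-\geq h(\psi_T^-)\geq-T$.

\vskip.1cm
{\it Step 2: the global functions.} Let $z^0=i(1,\dots,1,b+6,0)$, a point where $\ell=6$. Fix $\eta\in(0,1/2)$ so small that the closure of
$$
W=\left\{|z_{n-1}-z^0_{n-1}|<\eta,\quad|z_j-z_j^0|<\frac{\eta}{4n}\ \text{ for }j\neq n-1\right\}
$$
embeds in $Y$. On $W$ we have $\ell>3$. Fix $N\geq\max(1,C_0\sup_Wr)$, which bounds the number of terms of $G_g$ on $W$. Let $M=NT+\sup_W|\rho|+1$, and note that $W\subset\{r<4M/\gamma\}$. For $K$ large, Lemma \ref{L:series} provides the bounded functions
$$
\f=\max(\delta\,\Theta_{\psi_T}+\rho,-M)-1,\qquad
v_0=\max\Big(\frac\delta N\,\Theta_g+\rho,-M\Big),
$$
both $(\om/2)$-psh on $X_n$. Fix a point $x_0\in Y$ where $r=0$. There $G_{\psi_T}=0$, so $\f(x_0)\geq\rho(x_0)-1$ by (\ref{e:theta}).

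By (\ref{e:theta}) and the choice of $M$, both maxima are given by their first entry on $W$. For $z\in W$ let
$$
\sigma(z)=\min\{\psi_T^-(\e z):\e\in U,\ \ell(\e y)\geq1\}.
$$
Then $G_{\psi_T}\leq\sigma$ and $G_g\geq Nh(\sigma)$. So (\ref{e:theta}) gives $\f\leq\delta\sigma$ and $v_0\geq\delta h(\sigma)-C$ on $W$. Since $h$ is convex and $h(0)=0$,
$$
\chi\circ\f\leq h(\delta\sigma)+C\leq\delta h(\sigma)+C\quad\text{on }W.
$$
Thus for some $C_1\geq1+|\rho(x_0)|$ independent of $T$, the function
$$
v=\max(v_0,\chi\circ\f-C_1)\in\B(\chi\circ\f-C_1)
$$
equals $v_0$ on $W$. On $W$ we therefore have
\begin{equation}\label{e:onW}
\om_v\geq\frac12\,\om+\frac\delta N\,dd^cg,\qquad|v|\geq\frac\delta N\,|g^-|.
\end{equation}

\vskip.1cm
{\it Step 3: the energy.} On $W'=W\cap\{-T<\psi<0\}$ the function $\psi$ is pluriharmonic and $g$ is smooth. With $\vartheta=\partial\psi-(\psi/q)\,\partial q$, we compute
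$$
dd^cg=\frac{h''(\psi/q)}q\;i\vartheta\wedge\bar\vartheta+h^\sharp(\psi/q)\,(-dd^cq).
$$
On $W$ the function $q$ is bounded below by a positive constant, and $-dd^cq\geq c\sum_{j\leq b}i\,dz_j\wedge d\bar z_j$. The coefficient of $dz_{n-1}$ in $\vartheta$ is $\partial\psi/\partial z_{n-1}$. By (\ref{e:onW}),
$$
\om_v^n\geq c\,(dd^cg)^{n-1}\wedge i\,dz_n\wedge d\bar z_n,\qquad|v|\geq c\,h^\sharp(\psi/q)\quad\text{on }W'.
$$
Writing $F=h''\cdot(h^\sharp)^{\kappa-1}$, and $dV$ for Lebesgue measure, we obtain
\begin{equation}\label{e:density}
(1+|v|)^p\,\om_v^n\geq c\,F(\psi/q)\left|\frac{\partial\psi}{\partial z_{n-1}}\right|^2dV\quad\text{on }W'.
\end{equation}

Fix all variables except $z_{n-1}$, so that $q$ is constant. The zeros of $\zeta$ lie on the horizontal line $m\cdot y=6K$, with spacing $2\pi/m_{n-1}$, where $m_{n-1}=K+O(1)$. This line passes within $\eta/4+O(1/K)$ of $z^0_{n-1}$. Each zero has a neighborhood of diameter $O(1/K)$ which $\zeta$ maps biholomorphically onto $\{|\zeta|<1/2\}$, and these neighborhoods are disjoint. For $K$ large, at least $cK$ of them lie in the disc $|z_{n-1}-z^0_{n-1}|<\eta$.

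Take $K$ also so large that $K^{-1}\log2<\inf_Wq$, and recall that $F=0$ on $[-1,\infty)$. Using $\zeta$ as a coordinate, each of these neighborhoods contributes
$$
\int_{e^{-KT}<|\zeta|<1/2}F\Big(\frac{\log|\zeta|}{Kq}\Big)\frac{dV(\zeta)}{4K^2|\zeta|^2}
=\frac{\pi q}{2K}\int_{-T/q}^0F(s)\,ds\geq\frac{c\,J(T)}K
$$
to the integral in $z_{n-1}$ of the density in (\ref{e:density}). Summing, and integrating in the remaining variables, gives the proposition.
\end{proof}

We can now conclude. By Lemma \ref{L:J} and Proposition \ref{P:block}, for each $k\geq1$ there are $\om$-psh functions $\f_k\leq-1$ and $v_k\in\B(\chi\circ\f_k-C_1)$ with
$$
\f_k(x_0)\geq-C_1,\qquad\int_{X_n}(1+|v_k|)^p\,\om_{v_k}^n\geq k\,2^{k(n+p)}.
$$
The function $\f=\sum_k2^{-k}\f_k$ is finite at $x_0$, so it is $\om$-psh, and $\f\leq-1$. Since $\f\leq2^{-k}\f_k$ and $\chi$ is convex, increasing and nonpositive,
$$
\chi\circ\f-C_1\leq2^{-k}(\chi\circ\f_k-C_1)\leq2^{-k}v_k.
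$$
By (\ref{e:mono}), $E_p(\chi\circ\f-C_1)\geq k$ for every $k$. Lemma \ref{L:shift} gives $E_p(\chi\circ\f)=\infty$. When $p=0$, Proposition \ref{P:mass} shows that $\chi\circ\f\notin DMA(X_n,\om)$.\qed

\section{Concluding remarks}

\begin{exas}
{\rm Let $n\geq3$, and consider all compact Hermitian manifolds of dimension $n$ and all $\om$-psh functions $\f\leq-1$.

1) The energy $E_p(-(-\f)^\alpha)$ is always finite if and only if $\alpha<1/(n-1+p)$. On $X_n$ there is one function $\f$ such that $-(-\f)^\alpha\notin DMA(X_n,\om)$ for all $\alpha\in[1/(n-1),1]$. Indeed, take the function given by Theorem B(2) for $\alpha=1/(n-1)$, and note that $E_0$ can only increase when its argument decreases.

2) Suppose that $\chi(t)=-|t|^{1/(n-1)}(\log|t|)^{-\beta}$ near $-\infty$. Then $\chi\circ\f$ always belongs to $DMA(X,\om)$ if and only if $\beta>1/(n-1)$.}
\end{exas}

Manifolds with the bounded mass property admit all weights, while $X_n$ admits only those which are admissible on every manifold of its dimension. For any other given manifold, Theorem A reduces the problem to a bound on total masses, but it does not give an explicit condition on $\chi$.

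\begin{ques}
Which numbers in $[1/(n-1),1]$ occur, for some compact Hermitian manifold of dimension $n$, as the supremum of the exponents $\alpha$ such that $-(-\f)^\alpha\in DMA(X,\om)$ for all $\om$-psh $\f\leq-1$?
\end{ques}

\begin{thebibliography}{XXXX}

\bibitem[BO]{BO} L. BATTISTI and K. OELJEKLAUS: A generalization of Sankaran and LVMB manifolds. arXiv:1403.5130.

\bibitem[BT1]{BT82} E. BEDFORD and B. A. TAYLOR: A new capacity for plurisubharmonic functions. Acta Math. {\bf 149} (1982), 1--40.

\bibitem[BT2]{BT87} E. BEDFORD and B. A. TAYLOR: Fine topology, \v{S}ilov boundary, and $(dd^c)^n$. J. Funct. Anal. {\bf 72} (1987), 225--251.

\bibitem[Bl]{Bl09} Z. B\L OCKI: Remark on the definition of the complex Monge-Amp\`ere operator. Functional analysis and complex analysis, Contemp. Math. {\bf 481} (2009), 17--21.

\bibitem[CGZ]{CGZ} D. COMAN, V. GUEDJ and A. ZERIAHI: Domains of definition of Monge-Amp\`ere operators on compact K\"ahler manifolds. Math. Z. {\bf 259} (2008), 393--418.

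\bibitem[D]{De} J.-P. DEMAILLY: Complex analytic and differential geometry. Online book (2012).

\bibitem[DK]{DK} S. DINEW and S. KO\L ODZIEJ: Pluripotential estimates on compact Hermitian manifolds. arXiv:0910.3937.

\bibitem[GL]{GL} V. GUEDJ and C. H. LU: Quasi-plurisubharmonic envelopes 2: Bounds on Monge-Amp\`ere volumes. arXiv:2106.04272.

\bibitem[GZ]{GZ} V. GUEDJ and A. ZERIAHI: The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions. J. Funct. Anal. {\bf 250} (2007), 442--482.

\bibitem[K]{Ki} C. O. KISELMAN: Sur la d\'efinition de l'op\'erateur de Monge-Amp\`ere complexe. Lecture Notes in Math. {\bf 1094}, Springer (1984), 139--150.

\bibitem[L]{Li} X. LI: Monge-Amp\`ere type equations on compact Hermitian manifolds with bounded mass property. arXiv:2601.13446.

\bibitem[Sal]{Sal} M. SALOUF: Degenerate complex Monge-Amp\`ere equations on some compact Hermitian manifolds. arXiv:2401.03440.

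\bibitem[San]{San} G. K. SANKARAN: A class of non-K\"ahler manifolds. T\^ohoku Math. J. {\bf 41} (1989), 43--64.

\bibitem[T]{Ts} H. TSUCHIHASHI: Certain compact complex manifolds with infinite cyclic fundamental groups. T\^ohoku Math. J. {\bf 39} (1987), 519--532.

\bibitem[XZ]{XZ} M. XIA and K. ZHANG: A counterexample to the bounded mass property. arXiv:2608.21053.

\end{thebibliography}
\end{document}
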